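# Ergodicity and exponential mixing of global stochastic thermostats

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic velocity rescaling and the Nosé–Hoover–Langevin method regulate the temperature of a molecular simulation with a single scalar noise. We prove that both converge to the Gibbs measure for a periodic potential if and only if the potential has no continuous translation symmetry. Singularities and flat regions are allowed. We also prove exponential convergence in $L^2$ under a geometric condition. In particular, both thermostats mix exponentially for the periodic Lennard-Jones fluid at zero total momentum, for every particle number, density and temperature.

## 1. Introduction

### 1.1 The problem

Let $n\ge2$ and $\mathbb M=\mathbb R^n/\Lambda$, where $\Lambda$ is a discrete subgroup. The main cases are flat tori and $\mathbb R^n$. Let $\Sigma\subset\mathbb M$ be closed, with zero $(n-1)$-dimensional Hausdorff measure, and put $Q=\mathbb M\setminus\Sigma$. Throughout, $V\in C^\infty(Q)$ has compact sublevel sets and $e^{-V}$ is integrable.

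We scale masses and temperature to one and write $H=|p|^2/2+V(q)$. Fix $\gamma,\kappa>0$ and a **one-dimensional** Brownian motion $B$.

*Stochastic velocity rescaling* (SVR), the widely used thermostat of Bussi, Donadio and Parrinello [2], has the continuous-time form [3, eq. (7)]
$$
dq=p\,dt,\qquad dp=-\nabla V\,dt+\gamma\Big(\frac{n-1}{|p|^2}-1\Big)p\,dt+\sqrt{2\gamma}\,\frac p{|p|}\,dB .
$$
Its state space is $\mathcal Z=Q\times(\mathbb R^n\setminus\{0\})$, and its Gibbs measure is $\mu\propto e^{-H}dq\,dp$.

The *Nosé–Hoover–Langevin* thermostat (NHL) [18, 10] is
$$
dq=p\,dt,\qquad dp=-(\nabla V+\kappa\xi p)\,dt,\qquad d\xi=\big(\kappa(|p|^2-n)-\gamma\xi\big)dt+\sqrt{2\gamma}\,dB .
$$
Here $\mathcal Z=Q\times\mathbb R^n\times\mathbb R$ and $\mu\propto e^{-H-\xi^2/2}dq\,dp\,d\xi$.

In both cases $Z_t$ denotes the process and $P_t$ its semigroup. The noise only rescales the momentum vector. The problem is whether this suffices to sample $\mu$.

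### 1.2 Previous results

Bussi, Donadio and Parrinello prove invariance of $\mu$, assume ergodicity, and test that assumption numerically [2]. Leimkuhler, Noorizadeh and Theil prove ergodicity of NHL for harmonic potentials with distinct frequencies [10]. To my knowledge this is the strongest previous theorem. I know of no proof of ergodicity for a general class of anharmonic many-particle potentials, and no proof of a convergence rate, for either thermostat. Without noise, Nosé–Hoover dynamics can be nonergodic [9].

Exponential convergence is known when every momentum component receives noise. See [8, 4] for Langevin dynamics with singular potentials and [6, 11] for adaptive Langevin dynamics. Criteria such as [17] need Hörmander's condition at one point that is accessible from every state. Both requirements can fail here.

### 1.3 Results

All statements hold for both thermostats and all $\gamma,\kappa>0$. Call a critical point of $V$ *simple* if its Hessian has $n$ distinct nonzero eigenvalues.

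**Theorem 1 (ergodicity).** Assume one of the following.

- **(E1)** $\mathbb M$ is a torus, and no $v\ne0$ satisfies $v\cdot\nabla V\equiv0$.
- **(E2)** Every critical point of $V$ is simple.
- **(E3)** $V$ is real analytic and has at least one simple critical point.

Then $\mu$ is ergodic, and $\|P_t(z,\cdot)-\mu\|_{\rm TV}\to0$ for $\mu$-almost every $z$. On a torus, (E1) is also necessary.

Call $V$ *meromorphic* if near each point of $\mathbb M$ it is a quotient of real analytic functions whose denominator vanishes exactly on $\Sigma$. We use the growth condition of [8], which is vacuous when $Q$ is compact:
$$
|\nabla V|\to\infty\quad\text{and}\quad|\nabla^2V|/|\nabla V|^2\to0\qquad\text{as }V\to\infty.\tag{G}
$$

**Theorem 2 (exponential mixing).** Assume (G) and one of the following.

- **(R1)** $\mathbb M$ is a torus, $\Sigma=\emptyset$, and no complete straight line consists of critical points of $V$.
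- **(R2)** $\mathbb M$ is a torus, $V$ is meromorphic, and no complete straight line consists of critical points of $V$.
- **(R3)** Every critical point of $V$ is simple.

Then there are $C,\lambda>0$ such that
$$
\|P_tf-\mu(f)\|_{L^2(\mu)}\le Ce^{-\lambda t}\|f\|_{L^2(\mu)}\qquad(f\in L^2(\mu),\ t\ge0).
$$

This covers every Morse potential on a torus and the harmonic systems of [10]. The generator is then invertible on mean-zero functions, so stationary time averages of $L^2$ observables satisfy a central limit theorem [1]. The proof does not give explicit values of $C$ and $\lambda$.

On a torus, call a linear subspace $L$ *rational* if it is spanned by vectors of $\Lambda$. For $q\in Q$, call the subtorus $q+L$ *invariant* if $\nabla V\in L$ on $(q+L)\cap Q$.

**Theorem 3 (initial states).** Assume (R2), and let $z\in\mathcal Z$ have position $q$ and momentum $p$. Then $P_t(z,\cdot)\to\mu$ in total variation if and only if there is no invariant subtorus $q+L$ with $p\in L\neq\mathbb R^n$.

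Now consider $N\ge2$ particles of arbitrary positive masses in a periodic box $\mathbb R^d/\Gamma$, with $d\in\{2,3\}$. As usual, fix the total momentum at zero and factor out common translations, so that $n=d(N-1)$.

**Corollary 4 (particle systems).**

(a) Let $V=\sum_{i<j}\phi_{ij}(x_i-x_j)$, where each $\phi_{ij}$ is smooth on $(\mathbb R^d/\Gamma)\setminus\{0\}$ and tends to $+\infty$ at $0$. Then the conclusions of Theorem 1 hold.

(b) The conclusions of Theorems 2 and 3 hold for the Lennard-Jones potential
$$
V=\sum_{i<j}\sum_{k\in\Gamma}\Big(\frac{a_{ij}}{|x_i-x_j+k|^{12}}-\frac{b_{ij}}{|x_i-x_j+k|^{6}}\Big),\qquad a_{ij}>0,\quad b_{ij}\in\mathbb R .
$$

### 1.4 Method

The starting point is Nyström's analysis of a diffusion modelled on the Adam optimizer [16]. There the bracket condition need not hold everywhere. Instead, a global hypothesis forces the existence of one nondegenerate point. This gives a control with surjective endpoint derivative, and a Gaussian change of variables turns that control into a minorization. Section 3 carries out this scheme for thermostats.

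Harris's theorem, used next in [16], does not apply on our state space. The dynamics has invariant submanifolds, so compact sets need not be small. We show instead that almost invariant densities cannot concentrate there. Any limit must have mean kinetic energy $n/2$ and also satisfy equipartition in the directions it actually uses. These two requirements force it to use all $n$ directions.

Passing to limit measures to prove a decay estimate is familiar from geometric control; see [5] for the kinetic setting. The commutator arguments for invariant measures are in the spirit of [12].

## 2. Preliminaries

Introduce the vector fields
$$
F=p\cdot\nabla_q,\qquad K=\nabla V\cdot\nabla_p,\qquad D=p\cdot\nabla_p,\qquad X=F-K .
$$
They satisfy $[D,F]=F$ and $[D,K]=-K$.

Let $y$ be the variable that receives the noise. For NHL, put $y=\xi$ and $w(y)=e^{-y^2/2}$. For SVR, write $p=r\theta$ with $|\theta|=1$, and put $y=r$ and $w(y)=y^{n-1}e^{-y^2/2}$. Let $\Pi$ denote averaging in $y$ against the normalized measure $w\,dy$.

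The generator is $\mathcal L=\mathcal A+\mathcal S$, where
$$
\mathcal S=\gamma w^{-1}\partial_y(w\,\partial_y),\qquad
\mathcal A=\begin{cases}X&\text{(SVR)},\\ X+\kappa\big((|p|^2-n)\partial_\xi-\xi D\big)&\text{(NHL)}.\end{cases}
$$
On test functions in $L^2(\mu)$, $\mathcal A$ is antisymmetric and $\mathcal S=-\gamma\partial_y^*\partial_y$ is symmetric. Changing the signs of $p$ and $\xi$ conjugates $\mathcal L$ to $\mathcal L^\dagger=-\mathcal A+\mathcal S$. Write $P_t^\dagger$ for the semigroup of $\mathcal L^\dagger$.

**Lemma 5.** The process does not explode, $\mu$ is invariant, and the time reversal of the stationary process has semigroup $P_t^\dagger$.

*Proof.* For NHL, $\mathcal L(H+\xi^2/2)=-\kappa n\xi+\gamma(1-\xi^2)$ is bounded above. For SVR, $\mathcal LH\le\gamma n$. Moreover, on each set $\{H\le R\}$, the function $\mathcal L(-\log r-Cr)$ is bounded above once $\gamma C\ge\sup_{V\le R}|\nabla V|$. Hence $r$ does not reach zero. This proves nonexplosion.

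For $\chi\in C_c^\infty(\mathcal Z)$, the operator $\chi\mathcal A-\gamma\partial_y^*\chi^2\partial_y$ has adjoint $-\chi\mathcal A-\gamma\partial_y^*\chi^2\partial_y-(\mathcal A\chi)$. Their Feynman–Kac semigroups are positive and preserve $C_c^\infty$, so they are adjoint to each other.

Let $\chi=1$ on compact sets exhausting $\mathcal Z$. For nonnegative test functions $f,g$, nonexplosion and Fatou's lemma give $\mu(gP_tf)\ge\mu(fP_t^\dagger g)$. The opposite inequality follows by symmetry. This duality gives the remaining claims. ∎

Write $\mathbb P,\mathbb E$ for the stationary process and $\|\cdot\|_2$ for the norm of $L^2(\mu)$. Then
$$
\mathbb E|f(Z_s)-P_sf(Z_0)|^2=\|f\|_2^2-\|P_sf\|_2^2.\tag{1}
$$

For every $p\neq0$, almost every line with direction $p$ misses $\Sigma$, because the lift of $\Sigma$ projects to a null set in $p^\perp$. In particular, any two balls in $Q$ are joined by a segment in $Q$.

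## 3. Minorization from one trajectory

The next lemma is the local form of [16, Lemma 6.6]; see also [7].

**Lemma 6.** Consider $dZ=b(Z)\,dt+\sigma\,dB$ on an open subset of $\mathbb R^k$, killed on exit, with $b\in C^1$ and $\sigma$ constant. Suppose $h_0\in L^2(0,T)$ steers $\dot z=b(z)+\sigma h$ from $z_0$ to $z_1$, and the endpoint map has surjective derivative at $h_0$. Then there are neighborhoods $U$ of $z_0$ and $W$ of $z_1$, and $c>0$, such that $P_T(z,\cdot)\ge c\,\mathrm{Leb}|_W$ for all $z\in U$.

*Proof.* Choose smooth orthonormal $e_1,\dots,e_k\in L^2(0,T)$ on whose span the derivative is invertible. Write $B_t=R_t+\sum_j\zeta_j\int_0^te_j$, where $\zeta$ is standard Gaussian and independent of $R$. Let $(R^0,\zeta^0)$ be the corresponding decomposition of the path $\int_0^th_0$. The map $B\mapsto R$ is continuous in the uniform norm, so $R^0$ lies in the support of the law of $R$.

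Near $(z_0,R^0,\zeta^0)$, the endpoint and its $\zeta$-derivative are continuous functions of $(z,R,\zeta)$. Apply the inverse function theorem with parameters. For $(z,R)$ near $(z_0,R^0)$, a fixed ball about $\zeta^0$ is mapped diffeomorphically, with bounded Jacobian, onto a set containing a fixed neighborhood $W$ of $z_1$. Change variables in $\zeta$ and integrate over $R$. ∎

A *Jacobi field* along a solution of $\ddot q=-\nabla V(q)$ is a solution of $\ddot J=-\nabla^2V(q)J$.

**Lemma 7.** Suppose (E1) holds or $V$ has a simple critical point. Then some Hamiltonian trajectory on an interval $[0,T_0]$ satisfies $p(t)\cdot p(0)>0$ and has no nonzero Jacobi field for which $\nabla V(q(t))\cdot J(t)$ is constant.

*Proof.* The last property says that the linear map
$$
(J(0),\dot J(0))\longmapsto\big(t\mapsto\nabla V(q(t))\cdot J(t)-\nabla V(q(0))\cdot J(0)\big)\tag{2}
$$
is injective. Its domain is finite dimensional, so injectivity survives uniformly small perturbations.

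*Assume (E1).* Choose a line $q+tp$ that misses $\Sigma$ and has dense forward rays. Suppose $\nabla V(q+tp)\cdot(a+tb)$ is constant for $t\ge0$. Given $x\in Q$, choose $t_k\to\infty$ with $q+t_kp\to x$. Dividing by $t_k$ gives $b\cdot\nabla V(x)=0$. Hence $b=0$ by (E1).

By density, $a\cdot\nabla V$ is now constant on $Q$. It vanishes at a minimum of $V$, so $a=0$. Thus the analogue of (2) for free motion is injective on $[0,\infty)$, and therefore on some finite interval $[0,\ell]$.

The solution of $\ddot x=-\epsilon^2\nabla V(x)$ with initial data $(q,p)$, together with its linearization, converges on $[0,\ell]$ to free motion as $\epsilon\to0$. For small $\epsilon$, the trajectory $t\mapsto x(t/\epsilon)$ has the required properties.

*Assume $0$ is a simple critical point*, with Hessian $M=\operatorname{diag}(\lambda_i)$. Choose $\omega_i\in\mathbb C$ with $\omega_i^2=-\lambda_i$. The equation $\ddot x=-Mx$ has the solution $x_i=\omega_i^{-1}\sinh\omega_it$. For $J_i=a_ie^{\omega_it}+b_ie^{-\omega_it}$,
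$$
Mx\cdot J=\text{const}+\sum_i\frac{\lambda_i}{2\omega_i}\big(a_ie^{2\omega_it}-b_ie^{-2\omega_it}\big).
$$
The exponents $0,\pm2\omega_i$ are distinct, so (2) is injective for the linear equation on every interval. Take $T_0$ so small that $\dot x(t)\cdot\dot x(0)>0$ on $[0,T_0]$. Since $\epsilon^{-1}\nabla V(\epsilon x)\to Mx$ in $C^1_{\rm loc}$, the true trajectory with initial data $(0,\epsilon\dot x(0))$ works for small $\epsilon$. ∎

**Proposition 8.** Under the hypotheses of Lemma 7, there are $T_1>T_0$ and a continuous path $z:[0,T_1]\to\mathcal Z$ with the following property. For each $T\in(T_0,T_1)$ there are open sets $U_T\ni z(0)$ and $W_T\ni z(T)$, and $c_T>0$, such that
$$
P_T(z',\cdot)\ge c_T\,\mu(\,\cdot\cap W_T)\qquad(z'\in U_T).\tag{3}
$$

*Proof.* Extend the trajectory of Lemma 7 slightly, and set $\xi\equiv0$ for NHL. Lift $q$ to $\mathbb R^n$. For SVR, use $r$ and a chart of the hemisphere containing $\theta(t)$. In these coordinates the noise is additive and acts only on $y$. A smooth control realizes the trajectory by cancelling the thermostat drift in the $y$-equation.

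For any $u\in C_c^\infty(0,T)$, a variation of the control produces the solution of
$$
\dot{\delta q}=\delta p,\qquad\dot{\delta p}=-\nabla^2V\,\delta q+up,\qquad \delta q(0)=\delta p(0)=0 .
$$
For NHL this corresponds to $\delta\xi=-u/\kappa$. Every Jacobi field satisfies
$$
J(T)\cdot\delta p(T)-\dot J(T)\cdot\delta q(T)=\int_0^Tu\,p\cdot J\,dt .
$$
If these endpoint variations did not span $\mathbb R^{2n}$, some nonzero $J$ would satisfy $p\cdot J\equiv0$. Differentiating gives $p\cdot\dot J=\nabla V\cdot J$. The linearized energy $p\cdot\dot J+\nabla V\cdot J$ is constant, so $\nabla V\cdot J$ would be constant. This contradicts Lemma 7.

For NHL, a variation with $\delta\xi(T)\ne0$ supplies the remaining direction. Now apply Lemma 6. ∎

## 4. Almost invariant densities

For a probability density $h$ with respect to $\mu$, put
$$
\rho=h\mu,\qquad\varepsilon(h)=\sup_{0\le s\le1}\mathbb E|h(Z_s)-h(Z_0)| .
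$$
Let $\mathbb P^i=h(Z_i)\mathbb P$ for $i=0,1$. For bounded $g$,
$$
|\mathbb E^0g(Z_s)-\rho(g)|\le\varepsilon(h)\|g\|_\infty\qquad(0\le s\le1).\tag{4}
$$

**Lemma 9.**

(i) If $\varphi$ is smooth and $\varphi,\mathcal L\varphi$ are bounded, then $|\rho(\mathcal L\varphi)|\le\varepsilon(h)(\|\varphi\|_\infty+\|\mathcal L\varphi\|_\infty)$.

(ii) $\|\rho-\rho\Pi\|_{\rm TV}\le C\varepsilon(h)^{1/2}$, with $C$ independent of $h$.

*Proof.* Part (i) follows from Dynkin's formula and (4).

For (ii), take $g\in C_c^\infty(\mathcal Z)$ with $|g|\le1$. Solve $\mathcal S\varphi=g-\Pi g$ by setting
$$
\partial_y\varphi=\frac1{\gamma w(y)}\int_{y'<y}(g-\Pi g)\,w\,dy' .
$$
The integral over all $y'$ vanishes, and $\min\big(\int_{y'<y}w,\int_{y'>y}w\big)\le Cw(y)$. Hence $|\partial_y\varphi|\le C$.

Following Lyons and Zheng [13], consider
$$
N=\varphi(Z_1)-\varphi(Z_0)-\int_0^1\mathcal L\varphi(Z_s)\,ds,\qquad
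\widehat N=\varphi(Z_0)-\varphi(Z_1)-\int_0^1\mathcal L^\dagger\varphi(Z_s)\,ds .
$$
By Itô's formula, $N$ has mean zero and bounded second moment under $\mathbb P^0$. By Lemma 5, the same holds for $\widehat N$ under $\mathbb P^1$. The sum $N+\widehat N=-2\int_0^1\mathcal S\varphi(Z_s)\,ds$ is bounded, so $\mathbb E^0\widehat N^2\le C$ as well. Cauchy–Schwarz gives
$$
|\mathbb E^0(N+\widehat N)|=|\mathbb E^0\widehat N-\mathbb E^1\widehat N|\le\varepsilon(h)^{1/2}\big(\mathbb E^0\widehat N^2+\mathbb E^1\widehat N^2\big)^{1/2}.
$$
Together with (4), this yields $|\rho(g-\Pi g)|\le C\varepsilon(h)^{1/2}$, uniformly in $g$. ∎

Call a positive measure $m$ on $Q\times\mathbb R^n$ **admissible** if $e^{-H}m$ is finite and the following hold.

- It is invariant under *flights* $(q,p)\mapsto(q+tp,p)$, wherever the segment stays in $Q$.
- It is invariant under *kicks* $(q,p)\mapsto(q,p+s\nabla V(q))$.
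- Each *dilation* $(q,p)\mapsto(q,\lambda p)$, $\lambda>0$, multiplies the measure of sets by $\lambda^n$.

These three properties are equivalent to $m(F\varphi)=m(K\varphi)=0$ and $m(D\varphi)=-n\,m(\varphi)$ for all $\varphi\in C_c^\infty(Q\times\mathbb R^n)$. Lebesgue measure is admissible.

**Lemma 10.** Suppose $\varepsilon(h_k)\to0$ and $h_k\mu$ converges weakly to a probability measure $\rho$ on $\mathcal Z$. Let $\nu$ be the $(q,p)$-marginal of $\rho$. Then $m=e^H\nu$ is admissible. If $m$ is a multiple of Lebesgue measure, then $\rho=\mu$.

*Proof.* Lemma 9 gives $\rho=\rho\Pi$, which proves the last assertion. It also gives $\rho(\mathcal L\varphi)=0$ for $\varphi\in C_c^\infty(\mathcal Z)$. Since $\Pi\mathcal S\varphi=0$, we get $\rho(\mathcal A\varphi)=0$. We claim that
$$
\nu(X\varphi)=0,\qquad\nu\big(D\varphi+(n-|p|^2)\varphi\big)=0\qquad(\varphi\in C_c^\infty(Q\times\mathbb R^n)).\tag{5}
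$$

For NHL, $\rho$ is the product of $\nu$ and a standard Gaussian. Testing with $\varphi(q,p)a(\xi)$, first for even and then for odd $a$, gives (5).

For SVR, the second identity is an integration by parts in $r$. The first holds for $\varphi$ supported away from $p=0$. Removing a cutoff at $r\approx\delta$ costs $O(\delta^{-1}\nu\{r\le2\delta\})=O(\delta^{n-1})$, so it holds for all $\varphi$.

In terms of $m$, (5) reads $m(X\varphi)=0$ and $m(D\varphi)=-n\,m(\varphi)$. Hence $m([D,X]\varphi)=0$. Since $X=F-K$ and $[D,X]=F+K$, the measure $m$ is admissible. ∎

**Lemma 11.** If (G) holds and $\varepsilon(h_k)\to0$, then the measures $\rho_k=h_k\mu$ are tight on $\mathcal Z$.

*Proof.* By Lemma 9(ii), the $y$-marginals are tight. For SVR this controls $p$ in $\mathbb R^n\setminus\{0\}$. For NHL,
$$
\kappa\int_0^1e^{-\gamma(1-s)}(|p_s|^2-n)\,ds=\xi_1-e^{-\gamma}\xi_0-\sqrt{2\gamma}\int_0^1e^{-\gamma(1-s)}dB_s .
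$$
By (4), the right side is tight under the laws $\mathbb P^0$ associated with $h_k$. So is $I=\int_0^1|p_s|^2ds$. Using (4) again,
$$
\rho_k\{|p|>R\}\le\varepsilon(h_k)+\mathbb E^0\min(1,I/R^2).
$$
Thus, for both thermostats, the variables other than $q$ are tight.

Fix $\delta>0$. Choose a smooth compactly supported function $0\le\chi\le1$ of those variables such that $\rho_k\{\chi=1\}\ge1-\delta$ for all $k$ and $|p||\nabla_p\chi|\le\delta$. Logarithmic cutoffs achieve the last bound. Let $0\le\eta\le1$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For large $R$, use the normalized cross term (compare [8, 16])
$$
\varphi=\eta(V/R)\,\chi\,\frac{p\cdot\nabla V}{|\nabla V|^2}.
$$
Then $|K\varphi-\eta(V/R)\chi|\le\delta$. By (G), $\varphi$ and all other terms of $\mathcal L\varphi$ tend to zero uniformly as $R\to\infty$. Lemma 9(i) therefore gives $\limsup_k\rho_k\{V\ge2R\}\le3\delta$ for large $R$. ∎

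## 5. Classification of admissible measures

**Proposition 12.**

(a) Under (E1) or (E3), every admissible measure with bounded Lebesgue density is a multiple of Lebesgue measure.

(b) Under (R1), (R2) or (R3), every admissible measure is a multiple of Lebesgue measure.

### 5.1 Equipartition

Let $m\neq0$ be admissible, and normalize $\nu=e^{-H}m$ to be a probability measure. The dilation property gives $m\{p=0\}=0$. Let $C(q)=E_\nu[p\otimes p\mid q]$. For $\nu$-almost every $q$,
$$
\operatorname{tr}C(q)=n.\tag{6}
$$
To see this, differentiate $\int\psi(q)e^{-\lambda^2|p|^2/2}dm=\lambda^{-n}\int\psi(q) e^{-|p|^2/2}dm$ at $\lambda=1$, for $\psi\in C_c(Q)$.

Suppose also that $m$ is invariant under $(q,p)\mapsto(q,p+sb(q))$ for all $s$, where $b$ is continuous. Apply this to $\psi(q)p_je^{-|p|^2/2}$ and differentiate at $s=0$. The result is
$$
C(q)b(q)=b(q)\quad\text{almost everywhere}.\tag{7}
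$$
Both differentiations are justified by the polynomial growth of $m$ in $p$.

Let $\mathcal F$ be the smallest linear space of functions on $Q$ that contains $V$ and is closed under
$$
f\longmapsto\nabla^kV[\nabla f,\dots,\nabla f]\qquad(k\ge1).
$$
Define
$$
\mathcal H(q)=\{\nabla f(q):f\in\mathcal F\},\qquad\Omega=\{q\in Q:\mathcal H(q)=\mathbb R^n\}.
$$
The set $\Omega$ is open. By separability of $C^1(Q)$, the gradients of a fixed countable subset of $\mathcal F$ span every $\mathcal H(q)$.

The identity
$$
(\nabla f\cdot\nabla_p)^kF^kV=k!\,\nabla^kV[\nabla f,\dots,\nabla f]
$$
shows that $\mathcal F$ lies in the Lie algebra generated by $|p|^2/2$ and $V$ under the Poisson bracket. The vector fields preserving $m$ also form a Lie algebra. Hence $m$ is invariant under $p\mapsto p+s\nabla f(q)$ for each $f\in\mathcal F$. Now (6) and (7) give
$$
E_\nu\big[\operatorname{dist}(p,\mathcal H(q))^2\mid q\big]=n-\dim\mathcal H(q).\tag{8}
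$$

**Lemma 13.** There is a constant $c\ge0$ such that $m=c\,\mathrm{Leb}$ on $\Omega\times\mathbb R^n$.

*Proof.* Locally on $\Omega$, each $\partial_{p_i}$ is a combination of fields $\nabla f\cdot\nabla_p$ with smooth coefficients depending only on $q$. Thus $\partial_{p_i}m=0$ there. Since $[\partial_{p_i},F]=\partial_{q_i}$, also $\partial_{q_i}m=0$. So $m$ has a locally constant density. Any two balls in $\Omega$ are joined by a segment in $Q$, and flight invariance identifies the constants. ∎

The measure $|m-c\,\mathrm{Leb}|$ is again admissible. To prove Proposition 12(b), it therefore suffices to show:
$$
\text{an admissible measure that vanishes on }\Omega\times\mathbb R^n\text{ is zero.}\tag{9}
$$

### 5.2 Simple critical points: (E3) and (R3)

Put $V_1=V$ and $V_{j+1}=\frac12\nabla V\cdot\nabla V_j$. These functions belong to $\mathcal F$. Near a simple critical point $0$ with diagonal Hessian $M$, induction gives
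$$
\nabla V_j(q)=M^jq+O(|q|^2).\tag{10}
$$
Write $I(x)=\{i:x_i\ne0\}$. By the Vandermonde determinant, $Mx,\dots,M^nx$ span the coordinate subspace indexed by $I(x)$.

In particular, $\det(\nabla V_1,\dots,\nabla V_n)\not\equiv0$. Under (E3), this determinant is analytic on the connected set $Q$, so $\Omega$ has full Lebesgue measure. Lemma 13 then proves Proposition 12(a).

Now assume (R3), and suppose $m\neq0$ violates (9). Its support is invariant under flights, kicks and dilations. The projection of $\operatorname{supp}m\cap\{|p|=1\}$ to $Q$ is closed and nonempty, so $V$ attains a minimum on it. That point is critical, since otherwise a kick followed by a short flight would lower $V$. Take it as the origin and diagonalize its Hessian.

Let $\mathcal T$ be the set of all limits of $(q_k/\epsilon_k,p_k)$, where $(q_k,p_k)\in\operatorname{supp}m$ and $\epsilon_k\downarrow0$. It contains a point $(0,v)$ with $v\ne0$. Flights of duration $\epsilon_kt$ show that it is invariant under $(x,v)\mapsto(x+tv,v)$.

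Choose $(x,v)\in\mathcal T$ for which $I=I(x)\cup I(v)$ has maximal cardinality. After a flight we may assume $I(x)=I$. Let $q_k,\epsilon_k$ be a corresponding sequence. We claim that, for large $k$,
$$
\operatorname{dist}(p,\mathcal H(q))^2\le\frac{|p|^2}{2n}\quad\text{whenever }(q,p)\in\operatorname{supp}m,\ |q-q_k|<\epsilon_k^2.\tag{11}
$$

Otherwise, along a subsequence, there are counterexamples $(q_k',\theta_k)$ with $|\theta_k|=1$ and $\theta_k\to\theta$. Then $(x,\theta)\in\mathcal T$, so $I(\theta)\subset I$ by maximality. Hence $\theta=\sum_{j=1}^nc_jM^jx$ for some $c_j$. By (10), the vectors $\epsilon_k^{-1}\sum_jc_j\nabla V_j(q_k')\in\mathcal H(q_k')$ converge to $\theta$. This contradiction proves (11).

The ball in (11) has positive measure under the position marginal of $\nu$. On it, (6), (8) and (11) give $n-\dim\mathcal H(q)\le\frac12$ almost everywhere. So $m$ charges $\Omega\times\mathbb R^n$, a contradiction. This proves (9) under (R3).

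### 5.3 Tori: (E1) and (R1)

Assume (E1), and let $m$ have bounded density $g$. Almost every line misses $\Sigma$, so for each $t$ we have $g(q+tp,p)=g(q,p)$ almost everywhere. Fourier expansion in $q$ shows that $g$ depends only on $p$. Kick invariance gives $\nabla V(q)\cdot\nabla_pg=0$ in distributions for every $q\in Q$. These gradients span $\mathbb R^n$, so $g$ is constant. This completes Proposition 12(a).

**Lemma 14.** Suppose $\mathbb M$ is a torus and no complete line consists of critical points. If $q+L$ is an invariant subtorus, then the values of $\nabla V$ on $(q+L)\cap Q$ span $L$. In particular, (E1) holds.

*Proof.* Otherwise some nonzero $v\in L$ is orthogonal to all these values. Let $q_0$ minimize $V$ on $(q+L)\cap Q$. Then $V$ is constant along $q_0+tv$, and this line cannot reach $\Sigma$ because sublevel sets are compact. Each of its points is a minimizer on the subtorus. There $\nabla V$ both lies in $L$ and is orthogonal to $L$. So the line consists of critical points, a contradiction. ∎

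For rational $L$, let $L^\circ$ be $L$ minus its proper rational subspaces. The countably many sets $L^\circ$ partition $\mathbb R^n$. By the Kronecker–Weyl theorem, a ray with direction in $L^\circ$ equidistributes in its subtorus $q+L$.

Assume (R1), and let $m$ be admissible. The kicked copies of the set $\{p\in L,\ \nabla V(q)\notin L\}$ are pairwise disjoint and have equal measure. Since $m$ is $\sigma$-finite, this set is null. Thus $\{p\in L\}$ agrees almost everywhere with the kick-invariant set $\{p\in L,\ \nabla V(q)\in L\}$. Consequently each restriction $m_L=m|_{\{p\in L^\circ\}}$ is admissible.

Averaging over flights shows that $m_L$ is invariant under $q\mapsto q+\ell$ for $\ell\in L$. By conjugation it is invariant under $p\mapsto p+s\nabla V(q+\ell)$.

Suppose $m_L\ne0$. Its matrix $C(q)$ has range in $L$. Apply (7) for a countable dense set of $\ell$, and use continuity. For almost every $q$,
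$$
C(q)\nabla V(q+\ell)=\nabla V(q+\ell)\qquad(\ell\in L).
$$
So $q+L$ is invariant, and by Lemma 14, $C(q)$ is the orthogonal projection onto $L$. Equation (6) forces $\dim L=n$.

Therefore $m=m_{\mathbb R^n}$ is translation invariant in $q$, say $m=dq\otimes m_0$. Kicks show that $m_0$ is invariant under translations along every $\nabla V(q)$. These vectors span $\mathbb R^n$, so $m$ is a multiple of Lebesgue measure.

### 5.4 Singular potentials: (R2)

A singular admissible measure might be carried by lines that hit $\Sigma$. We handle this by analytic continuation. A line that meets $Q$ meets $\Sigma$ at a discrete set of times, and $\nabla V$ is meromorphic along it. A meromorphic function on $\mathbb R$ vanishes identically if it has a zero of infinite order or uncountably many zeros.

**Lemma 15.** Assume (R2), and let $q\in Q$.

(i) $\mathcal H(q)$ is rational, and $q+\mathcal H(q)$ is an invariant subtorus.

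(ii) If $\mathcal H(q+tp)=L$ for uncountably many $t$, then $p\in L$ and $q+L$ is invariant.

*Proof.* (i) Let $L$ be the smallest rational subspace containing $\mathcal H(q)$. A finite-dimensional real vector space is not a countable union of proper subspaces. Hence there is $f\in\mathcal F$ with $v=\nabla f(q)\in L^\circ$.

Take $a\perp\mathcal H(q)$ and put $b=\nabla^2f(q)a$. The function
$$
g(t)=\nabla V(q+tv)\cdot(a+tb)
$$
is the derivative of $x\mapsto V(x+t\nabla f(x))$ at $q$ in the direction $a$. The Taylor coefficients in $t$ of $V(x+t\nabla f(x))$ belong to $\mathcal F$. So $g$ vanishes to infinite order at $0$, and therefore identically.

Given $x\in(q+L)\cap Q$, choose $t_k\to\infty$ with $q+t_kv\to x$. Dividing $g(t_k)=0$ by $t_k$ gives $b\cdot\nabla V(x)=0$. The identity $g=0$ now says that $a\cdot\nabla V=0$ along the line, and by density on $(q+L)\cap Q$.

Since $a$ was arbitrary, $\nabla V\in\mathcal H(q)\subset L$ on $(q+L)\cap Q$. Thus $q+L$ is invariant, and Lemma 14 gives $\mathcal H(q)=L$.

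(ii) Fix $\ell\in L$ such that the line $q+\ell+tp$ meets $Q$. By (i), the component of $\nabla V$ orthogonal to $L$ vanishes on this line for uncountably many $t$, and hence identically. The closure of $q+L+\mathbb Rp$ is a subtorus $q+L'$, and by continuity $\nabla V\in L\subset L'$ on its intersection with $Q$. Lemma 14 gives $L'=L$. ∎

There are only countably many rational subspaces. So along every flight, $p\in\mathcal H(q+tp)$ for all but countably many $t$. Flight invariance and Fubini's theorem give $p\in\mathcal H(q)$ almost everywhere for any admissible $m$. By (8), $m$ is carried by $\Omega\times\mathbb R^n$. This proves (9) under (R2) and completes the proof of Proposition 12. ∎

## 6. Proofs of the theorems

### Proof of Theorem 1

*Ergodicity.* Let $E$ be an invariant set with $\mu(E)>0$, and put $h=\mathbf 1_E/\mu(E)$. By (1), $\varepsilon(h)=0$. Lemma 10, applied to the constant sequence, and Proposition 12 give $h\mu=\mu$. So $\mu(E)=1$.

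*Every $P_\tau$ with $\tau>0$ is ergodic.* Suppose $f\ne0$ satisfies $P_tf=e^{i\omega t}f$ for all $t$, with $\omega$ real. By (1), $f(Z_t)=e^{i\omega t}f(Z_0)$ almost surely, so $|f|$ is a positive constant.

By (3), $f$ is almost everywhere equal to a constant $a\ne0$ on $U_T$, and to $e^{i\omega T}a$ on $W_T$. The constant $a$ does not depend on $T$, since every $U_T$ contains $z(0)$. For $T'$ near $T$ we have $z(T')\in W_T\cap W_{T'}$. Hence $e^{i\omega T'}=e^{i\omega T}$, and $\omega=0$.

If $P_\tau g=g$, the Fourier coefficients of the periodic map $t\mapsto P_tg$ are eigenfunctions of this kind. So $g$ is invariant, and hence constant.

*Convergence.* Fix $T$ as in (3). Let $\mathcal G$ be the set of states from which the chain $(Z_{kT})$ almost surely visits $U_T$ infinitely often. It is absorbing, and $\mu(\mathcal G)=1$ by Birkhoff's theorem. By (3), the chain on $\mathcal G$ is Harris recurrent. It is aperiodic because all powers of $P_T$ are ergodic.

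An aperiodic Harris recurrent chain with an invariant probability converges to it in total variation from every state [14, Theorem 13.3.3]. Since $\|P_t(z,\cdot)-\mu\|_{\rm TV}$ is nonincreasing in $t$, convergence holds for every $z\in\mathcal G$.

*Necessity.* If $v\cdot\nabla V\equiv0$, then $v\cdot p$ solves a homogeneous linear scalar equation, so its sign is conserved. The set $\{v\cdot p>0\}$ is invariant and has measure $1/2$. ∎

### Proof of Theorem 2

Theorem 1 and Proposition 8 apply, by Lemma 14 in cases (R1) and (R2). It suffices to show that some $P_t$ has norm less than one on mean-zero functions.

Suppose not. Choose real $f_k$ with $\mu(f_k)=0$, $\|f_k\|_2=1$ and $\|P_{2k}f_k\|_2^2\ge1-k^{-2}$. Write $u_t=P_tf_k$. By (1),
$$
\mathbb E|u_t(Z_s)-u_{t+s}(Z_0)|^2\le k^{-2}\qquad(s+t\le2k).\tag{12}
$$
Put $g_k=k^{-1}\int_0^ku_t^2\,dt$, so that $\mu(g_k)\to1$. For $s\le1$, Cauchy–Schwarz and (12) give
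$$
\mathbb E|g_k(Z_s)-g_k(Z_0)|\le\frac2k+\frac1k\Big\|\int_0^k(u_{t+s}^2-u_t^2)\,dt\Big\|_{L^1(\mu)}\le\frac4k .
$$
By Lemmas 10 and 11 and Proposition 12(b), the measures $g_k\mu$ converge weakly to $\mu$.

Fix $T,U,W,c$ as in (3). For $k\ge T$ and $t\le k$, (12) implies
$$
c\int_U\int_W|u_t(z')-u_{t+T}(z)|^2\,\mu(dz')\,\mu(dz)\le k^{-2}.
$$
The mean minimizes the squared deviation, so
$$
\int_Wu_t^2\,d\mu\le\frac1{\mu(W)}\Big(\int_Wu_t\,d\mu\Big)^2+\frac1{c\,\mu(U)k^2}.
$$
Moreover, $\big|\int_Wu_t\,d\mu\big|\le\|P_t^\dagger\mathbf 1_W-\mu(W)\|_2$. This bound is independent of $k$. It tends to zero as $t\to\infty$ by Theorem 1, since $P_t^\dagger$ is conjugate to $P_t$.

Averaging over $t\in[0,k]$ gives $\int_Wg_k\,d\mu\to0$. This contradicts weak convergence to $\mu$, because $W$ is open and $\mu(W)>0$. ∎

### Proof of Theorem 3

If such a subtorus exists, uniqueness of solutions keeps the position in $q+L$ and the momentum in $L$. The process then stays in a $\mu$-null set.

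Suppose there is none. By Lemma 15, every sufficiently short segment $q+tp$ through $q$ meets the open set $\Omega$. Let $(a,b)$ be annihilated by the differentials at $(q,p)$ of all functions $F^kf$, with $k\ge0$ and $f\in\mathcal F$. Then each analytic function $\nabla f(q+tp)\cdot(a+tb)$ vanishes on the segment. Thus $a+tb=0$ on a nonempty open set of $t$, and $a=b=0$.

These functions lie in the Lie algebra generated by $|p|^2/2$ and $V$. Passing to Hamiltonian vector fields, the Lie algebra generated by $F$ and $K$ has rank $2n$ at $(q,p)$.

Consider the $C^\infty$-module generated by $\partial_y$ and all iterated brackets of $\partial_y$ and the drift. It contains $D$: for SVR, $D=r\partial_r$, and for NHL, $[\partial_\xi,\mathcal A]=-\kappa D$. Modulo this module the drift equals $X$. Hence the module contains $[D,X]=F+K$ and $[D,F+K]=F-K$. So the parabolic Hörmander condition holds at $z$.

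For smooth coefficients with bounded derivatives, this condition at the initial point implies that the law at each positive time has a density [15, Theorem 2.3.2]. Cutting off the coefficients and using nonexplosion gives $P_1(z,\cdot)\ll\mu$. Theorem 1 and dominated convergence finish the proof. ∎

### Proof of Corollary 4

Use the coordinates $\sqrt{m_i}\,x_i$, where $m_i$ are the masses. Common translations form a rational subspace, and the quotient is a flat torus of dimension $n=d(N-1)$. Its tangent space is identified with the velocities of zero total momentum. The collision set $\Sigma$ has codimension $d\ge2$, and $V\to\infty$ at $\Sigma$.

(a) A nonzero direction $v$ in the quotient has $v_i\ne v_j$ for some pair. Start a line in direction $v$ at a configuration whose only coincidence is $x_i=x_j$. For small $t>0$ it lies in $Q$, and $V\to\infty$ as $t\downarrow0$. So $v\cdot\nabla V\not\equiv0$, and (E1) holds.

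(b) Near each point, all but finitely many terms of the series are analytic and summable uniformly in a complex neighborhood. Hence $V$ is meromorphic.

Consider a complete line $x+tv$ in $Q$. Along it, $V$ extends to a meromorphic function of $t\in\mathbb C$. Choose a term with $v_i\ne v_j$, and let $t_0,\bar t_0$ be the nonreal roots of the quadratic $|x_i-x_j+k+t(v_i-v_j)|^2$. The coefficient of $(t-t_0)^{-6}$ in $V$ is
$$
(t_0-\bar t_0)^{-6}\sum a_{ij}|v_i-v_j|^{-12}\ne0,
$$
where the sum runs over the terms singular at $t_0$. So $V$ is not constant on the line, and (R2) holds.

For (G), let $\delta$ be the least distance between particles. Then $V\to\infty$ exactly when $\delta\to0$, and $|\nabla^2V|\le C\delta^{-14}$. We claim that $|\nabla V|\ge c\,\delta^{-13}$ for small $\delta$.

Take any sequence with $\delta\to0$. Along a subsequence, a fixed cluster of particles stays within $O(\delta)$ of a closest pair, and all other particles are at distance $\gg\delta$ from it. After recentering and division by $\delta$, the cluster converges to distinct points $y_i$. The cluster components of $\delta^{13}\nabla V$ converge to the gradient of $\sum a_{ij}|y_i-y_j|^{-12}$. This function is positive and homogeneous of degree $-12$, so its gradient is nonzero by Euler's identity. This proves the claim, and (G) follows. ∎

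## 7. Remarks on the hypotheses

**Brackets alone cannot give Theorem 1.** Let $n\ge3$, and let $V$ be a nonzero radial bump supported in a small ball of a torus. Then (E1) holds. However, the direction of $q\wedge p$ is locally a nonconstant first integral, so Hörmander's condition fails at every state.

**Some geometric condition is needed in Theorem 2.** Suppose $V$ is constant near a closed line with direction $\theta_0$, as happens for finite-range interactions at low density. Let $E_\delta$ be the set of states with $q$ in a fixed thin tube around the line and $\big|p/|p|-\theta_0\big|<\delta$. In the flat region, the direction of $p$ is constant and the speed evolves independently of it. Hence, as $\delta\to0$,
$$
\mathbb P(Z_t\in E_\delta\mid Z_0\in E_\delta)\to1,\qquad\mu(E_\delta)\to0 .
$$
So every $P_t$ has norm one on mean-zero functions. A dilute gas with smoothly truncated Lennard-Jones forces is therefore ergodic, but the estimate of Theorem 2 fails for it.

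**Distinct eigenvalues cannot be dropped on $\mathbb R^n$.** For a harmonic potential with two equal frequencies, the sign of the corresponding angular momentum is conserved.

## References

1. R. N. Bhattacharya, On the functional central limit theorem and the law of the iterated logarithm for Markov processes, *Z. Wahrsch. Verw. Gebiete* 60 (1982).
2. G. Bussi, D. Donadio, M. Parrinello, Canonical sampling through velocity rescaling, *J. Chem. Phys.* 126 (2007), 014101.
3. G. Bussi, M. Parrinello, Stochastic thermostats: comparison of local and global schemes, arXiv:0803.4397.
4. Z.-Q. Chen, M. Grothaus, O. Pfohl, Hypocoercivity for Hamiltonian diffusions with singular drift, arXiv:2607.02777.
5. D. Han-Kwan, M. Léautaud, Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium, *Ann. PDE* 1 (2015).
6. D. P. Herzog, Exponential relaxation of the Nosé–Hoover thermostat under Brownian heating, arXiv:1804.05153.
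7. D. P. Herzog, J. C. Mattingly, A practical criterion for positivity of transition densities, *Nonlinearity* 28 (2015).
8. D. P. Herzog, J. C. Mattingly, Ergodicity and Lyapunov functions for Langevin dynamics with singular potentials, *Comm. Pure Appl. Math.* 72 (2019).
9. F. Legoll, M. Luskin, R. Moeckel, Non-ergodicity of the Nosé–Hoover thermostatted harmonic oscillator, *Arch. Ration. Mech. Anal.* 184 (2007).
10. B. Leimkuhler, E. Noorizadeh, F. Theil, A gentle stochastic thermostat for molecular dynamics, *J. Stat. Phys.* 135 (2009).
11. B. Leimkuhler, M. Sachs, G. Stoltz, Hypocoercivity properties of adaptive Langevin dynamics, *SIAM J. Appl. Math.* 80 (2020).
12. C. Liverani, S. Olla, Ergodicity in infinite Hamiltonian systems with conservative noise, *Probab. Theory Related Fields* 106 (1996).
13. T. Lyons, W. Zheng, A crossing estimate for the canonical process on a Dirichlet space and a tightness result, *Astérisque* 157–158 (1988).
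14. S. Meyn, R. Tweedie, *Markov Chains and Stochastic Stability*, 2nd ed., Cambridge University Press, 2009.
15. D. Nualart, *The Malliavin Calculus and Related Topics*, 2nd ed., Springer, 2006.
16. K. Nyström, Fokker–Planck analysis and invariant laws for a continuous-time stochastic model inspired by Adam, arXiv:2604.00840.
17. R. Raquépas, A note on Harris' ergodic theorem, controllability and perturbations of harmonic networks, arXiv:1801.05375.
18. A. Samoletov, C. Dettmann, M. Chaplain, Thermostats for "slow" configurational modes, *J. Stat. Phys.* 128 (2007).
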